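\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{question}{Question}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\same}{\mathrm{same}}
\newcommand{\dif}{\mathrm{dif}}

\title{Chromatic zeros of graphs of treewidth three\\ and of graphs without large wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bencs, Huijben and Regts proved that the chromatic zeros of series-parallel graphs, and hence of graphs of treewidth two, are not dense in the complex plane. We show that some open set containing the interval $(1,32/27)$ is free of chromatic zeros of all graphs of treewidth at most three. Neither the interval nor the treewidth can be increased.

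We also show that a minor-closed class has no chromatic zeros in some punctured disk around $1$ if and only if it excludes a wheel. For series-parallel graphs we prove that the optimal radius is $5/27$, as conjectured by Bencs, Huijben and Regts.
\end{abstract}

\section{Introduction}
For a graph $G=(V,E)$ and $F\subseteq E$, let $k(F)$ count the components of $(V,F)$. The \emph{chromatic zeros} of $G$ are the complex zeros of its chromatic polynomial
\[
Z(G;q)=\sum_{F\subseteq E}(-1)^{|F|}q^{k(F)}.
\]

Jackson~\cite{Jackson} showed that $0$ and $1$ are the only chromatic zeros in $(-\infty,32/27]$. In contrast, Sokal~\cite{Sokal} showed that chromatic zeros are dense in $\C$, and that those of generalized theta graphs are already dense in the region $|q-1|>1$. Bencs, Huijben and Regts~\cite[Theorem 1]{BHR} then proved that density fails for series-parallel graphs: there is a complex neighborhood of $(0,32/27)$ in which their only chromatic zero is $1$. See also Huijben's thesis~\cite{Huijben}.

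We are not aware of an earlier extension of this theorem to a larger minor-closed class. The work of Perrett~\cite{Perrett} on minor-closed classes concerns real zeros, and the recent characterization of all chromatic zeros by Qin and Zhang~\cite{QZ} uses graphs with arbitrarily large cliques. Our main result passes from treewidth two to treewidth three.

\begin{theorem}\label{thm:tw3}
There is an open set $U\subseteq\C$ containing $(1,32/27)$ such that $Z(G;q)\neq0$ for every $q\in U$ and every graph $G$ of treewidth at most $3$.
\end{theorem}

Both the treewidth and the interval are optimal.

\begin{corollary}\label{cor:sharp}
Let $\mathcal Z_k$ be the closure in $\C$ of the set of chromatic zeros of graphs of treewidth at most $k$. Then $\mathcal Z_k=\C$ if and only if $k\geq4$. Moreover, $\R\setminus\mathcal Z_3=(1,32/27)$.
\end{corollary}

Near the point $1$ we can say exactly which minor-closed classes behave like series-parallel graphs. Write $W_k$ for the wheel with $k\geq 3$ spokes. Series-parallel graphs have no minor $W_3=K_4$.

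\begin{theorem}\label{thm:wheel}
For a minor-closed class $\mathcal G$ of graphs the following are equivalent.
\begin{itemize}
\item[(i)] There is $\epsilon>0$ such that $Z(G;q)\neq0$ whenever $G\in\mathcal G$ and $0<|q-1|<\epsilon$.
\item[(ii)] Some wheel does not belong to $\mathcal G$.
\end{itemize}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is immediate from the classical formula
\[
Z(W_k;q)=q\big((q-2)^k+(-1)^k(q-2)\big),
\]
which vanishes at $q=2-e^{2\pi i/(k-1)}$. This also answers the planar case of~\cite[Question 1]{BHR}, as stated there, in the negative. The content of the theorem is the converse.

Finally, for series-parallel graphs we give an explicit zero-free region.

\begin{theorem}\label{thm:SP}
Let
\[
\Omega=\bigcup_{0<r<1}\big\{q\in\C : |q-1+r^4|+r^2|q|\leq r(1-r^4)\big\}.
\]
If $G$ has no $K_4$ minor, then $Z(G;q)\neq0$ for all $q\in\Omega\setminus\{1\}$. The set $\Omega$ contains a neighborhood of $(0,32/27)$ and the closed disk $|q-1|\leq5/27$.
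\end{theorem}

This proves~\cite[Conjecture 1]{BHR}; the radius obtained in that paper was $7-4\sqrt3\approx0.072$. The radius $5/27$ is optimal, because chromatic zeros of series-parallel graphs accumulate at $32/27$ by~\cite[Theorem 2]{BHR}.

\subsection{Approach}
As in~\cite{Sokal,JS,RS,BHR}, we replace a subgraph attached at two vertices by one edge with an effective weight, and we look for a region that these weights cannot leave. For Theorem~\ref{thm:SP} we only need to replace the invariant disk of~\cite{BHR} by an intersection of two disks.

For the other theorems we must control $3$-connected graphs of unbounded size. Those of treewidth three are assembled from pieces with three terminals, and such a piece is described by a vector in $\C^5$. For real $q\in(1,2)$, gluing a piece to its complex conjugate defines a Hermitian form of signature $(1,4)$, up to sign, and hence a ball in projective space. The main point of the proof is that all the assembly operations preserve this ball. The Schwarz--Pick lemma then shows that effective weights depend on the edge weights in a uniformly contracting way, and this allows us to move $q$ off the real axis.

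For Theorem~\ref{thm:wheel} we use that a $3$-connected graph without a large wheel minor has no long path. We combine an induction along a depth-first search tree with a positivity property at $q=1$.

\subsection*{Organization}
Section~\ref{sec:networks} sets up the recursions and proves Theorem~\ref{thm:SP}. Section~\ref{sec:ball} treats the invariant ball, and Section~\ref{sec:absence} deduces Theorem~\ref{thm:tw3} and Corollary~\ref{cor:sharp}. Theorem~\ref{thm:wheel} is proved in Section~\ref{sec:wheel}. Section~\ref{sec:questions} lists what remains open.

\section{Recursion for effective interactions}\label{sec:networks}
Graphs are loopless and may have parallel edges, except that $3$-connected graphs are simple and have at least four vertices. We assume $q\neq0$ throughout. The closed and open disks of radius $r$ around $0$ are denoted by $B_r$ and $\D_r$.

Given complex edge weights $y=(y_e)$, put
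\[
Z(G;q,y)=\sum_{F\subseteq E}q^{k(F)}\prod_{e\in F}(y_e-1).
\]
For a positive integer $q$ this is a sum over all $q$-colorings, in which a monochromatic edge $e$ contributes the factor $y_e$. Unweighted graphs have $y=0$.

Now let $S\subseteq V$ be a set of \emph{terminals} and let $\pi$ be a partition of $S$. Define
\[
w_G(\pi)=\sum_F q^{k_0(F)}\prod_{e\in F}(y_e-1).
\]
Here $F$ ranges over the edge sets that connect no two terminals from different blocks of $\pi$, and $k_0(F)$ counts the components without terminals. For large integers $q$, this is the weighted sum over all extensions of a coloring of $S$ with color classes $\pi$. Polynomial identities between these quantities may therefore be checked by counting colorings. We write $\emptyset$ for the partition into singletons, and $ab$ or $abc$ for the partition whose only nontrivial block is $\{a,b\}$ or $\{a,b,c\}$.

For two terminals $a,b$, put $w_G^{\same}=w_G(ab)$ and $w_G^{\dif}=w_G(\emptyset)$. Let $f_q$ be the involution $f_q(y)=1+q/(y-1)$. The effective and virtual interactions of~\cite{BHR} are
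\[
y_G=\frac{w_G^{\same}}{w_G^{\dif}},\qquad
x_G=\frac{w_G^{\same}+(q-1)w_G^{\dif}}{w_G^{\same}-w_G^{\dif}}=f_q(y_G).
\]
For an edge $e$ we likewise put $x_e=f_q(y_e)$.

\begin{lemma}\label{lem:omit}
Let $e$ be an edge of $H$, and let $G=H-e$ have the ends of $e$ as terminals. Fix $q$, the weights on $G$, and $0<\eta\leq1$. If $Z(H;q,y)\neq0$ whenever $|y_e|<\eta$, then $y_G$ has nonzero denominator and $|y_G|\leq|q-1|/\eta$. The same holds with $x_e,x_G$ in place of $y_e,y_G$.
\end{lemma}
\begin{proof}
Both statements follow from
\begin{align*}
Z(H;q,y)&=q\big(y_ew_G^{\same}+(q-1)w_G^{\dif}\big)\\
&=(y_e-1)\Big(x_e\big(w_G^{\same}+(q-1)w_G^{\dif}\big)+(q-1)\big(w_G^{\same}-w_G^{\dif}\big)\Big).\qedhere
\end{align*}
\end{proof}

A \emph{network} is a connected graph $G$ with two terminals $a,b$ such that $G+ab$ has no cut vertex. A \emph{frame} is one of the following networks: two parallel edges, two edges in series, or $H-e$, where $H$ is $3$-connected and the terminals are the ends of $e$. We use the classical decomposition of Trakhtenbrot and Tutte; see~\cite{Tutte,Walsh}.

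\begin{lemma}\label{lem:decomposition}
Every network $G$ other than a single edge is obtained from a frame $J$ by replacing each edge $f$ by a network $G_f$. The graphs $J+ab$ and $G_f+f$ are minors of $G+ab$.
\end{lemma}

In this situation, if all $w^{\dif}_{G_f}$ are nonzero, then
\begin{equation}\label{eq:subst}
w_G(\pi)=w_J(\pi)\prod_f w^{\dif}_{G_f},\qquad\text{where $J$ has weights }y_f=y_{G_f}.
\end{equation}
For the frames with two edges, with weights different from $1$, we have
\begin{equation}\label{eq:SP}
\begin{aligned}
\text{parallel:}&\quad y_J=y_1y_2,&& w_J^{\dif}=1,\\
\text{series:}&\quad x_J=x_1x_2,&& w_J^{\dif}=(y_1-1)(y_2-1)(x_1x_2-1)/q.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $\mathcal G$ be minor-closed and $q\neq0,1$. If $w_G^{\dif}\neq0$ for every unweighted network $G$ with $G+ab\in\mathcal G$, then $q$ is not a chromatic zero of any graph in $\mathcal G$.
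\end{lemma}
\begin{proof}
Up to a power of $q$, the chromatic polynomial is multiplicative over blocks. A block with at least two edges has the form $G+ab$ for a network $G$, and $Z(G+ab;q)=q(q-1)w_G^{\dif}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SP}]
Let $q\neq1$ satisfy the defining inequality for some $r\in(0,1)$. Then $q\neq 0$. The disk $f_q(B_{r^2})$ has center $1-q/(1-r^4)$ and radius $r^2|q|/(1-r^4)$. Hence the inequality says that $f_q(B_{r^2})\subseteq B_r$. So if one of $x_G,y_G$ lies in $B_{r^2}$, then both lie in $B_r$.

We claim that $w_G^{\dif}\neq0$ and $x_G,y_G\in B_r$ for every network $G$ such that $G+ab$ has no $K_4$ minor. A single edge has $w_G^{\dif}=1$ and $y_G=0$. Every $3$-connected graph has a $K_4$ minor, so only frames with two edges occur. The claim thus follows by induction from \eqref{eq:subst} and \eqref{eq:SP}, and Lemma~\ref{lem:reduce} applies.

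If $|q-1|\leq5/27$, take $r=1/3$. Then
\[
|q-1+r^4|+r^2|q|\leq\tfrac5{27}+\tfrac1{81}+\tfrac{32}{243}=\tfrac{80}{243}=r(1-r^4).
\]
If $q\in(0,1)$, take $r^4=1-q$. The inequality becomes $r^2q\leq rq$. It is strict, so it persists near $q$.
\end{proof}

\section{An invariant ball for graphs with three terminals}\label{sec:ball}
In this section and the next we fix $q_0\in(1,32/27)$ and write
\[
t=q_0-1,\qquad s=2-q_0=1-t.
\]
The \emph{vector} of a weighted graph with terminals $a,b,c$ is $w=(w_\emptyset,w_{ab},w_{ac},w_{bc},w_{abc})$, where $w_\pi=w_G(\pi)$. Define
\[
Q(w)=s|w_\emptyset|^2-|w_{ab}|^2-|w_{ac}|^2-|w_{bc}|^2-|w_{abc}|^2/t.
\]
Let $\B$ and $\overline\B$ be the sets of nonzero vectors, up to scalars, with $Q>0$ and $Q\geq0$ respectively. Normalizing $w_\emptyset=1$ identifies $\overline\B$ with a compact ellipsoid in $\C^4$ with interior $\B$.

A \emph{star} is a copy of $K_{1,3}$ whose leaves are the terminals. A \emph{triangle} is a copy of $K_3$ on the terminals. We call a graph with three terminals \emph{constructible} if it can be built from stars and triangles by the following operations, in which the terminals may be named in any order.
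\begin{itemize}
\item $E_{ab}$: add an edge between the terminals $a$ and $b$.
\item $E_a$: attach a pendant edge at $a$, whose new end replaces $a$ as a terminal.
\item \emph{Product}: glue two graphs with terminals $a,b,c$.
\item \emph{Concatenation}: glue two graphs with terminals $a,v,c$ and $v,b,c$.
\item \emph{Triple gluing}: glue three graphs with terminals $v,b,c$ and $v,a,c$ and $v,a,b$.
\end{itemize}
Gluing identifies terminals with the same name, and the result has terminals $a,b,c$. Each operation acts multilinearly on the vectors.

Given a construction, we assign a \emph{parameter} $\xi_f$ to every edge. We put $\xi_f=x_f$ if $f$ belongs to a star or is added as a pendant edge, and $\xi_f=y_f$ otherwise.

The first two operations are the \emph{edge operations}. We normalize $E_a$ by dividing by $y_f-1$. It then acts as $1+(\xi_f-1)P_a$, where the projection $P_a$ averages over the color of $a$. The operation $E_{ab}$ multiplies $w_{ab}$ and $w_{abc}$ by $\xi_f$. So repeating an edge operation amounts to performing it once, with the product of the parameters. We call $E_a$ and $E_{ab}$ \emph{incident}. Incidence arranges the six edge operations in a hexagon, and operations that are not incident commute.

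\subsection{Invariance}
\begin{lemma}\label{lem:ball}
At $q=q_0$ the following hold.
\begin{itemize}
\item[(a)] Edge operations with $|\xi|<1$ preserve $\B$ and $\overline\B$. The composition of two incident ones maps $\overline\B$ into $\B$.
\item[(b)] A star or triangle has its vector in $\B$ if its parameters satisfy
\begin{equation}\label{eq:triple}
|\xi_1|^2+|\xi_2|^2+|\xi_3|^2+|\xi_1\xi_2\xi_3|^2/t<s.
\end{equation}
\item[(c)] Products, concatenations and triple gluings of vectors in $\overline\B$ lie in $\B$.
\end{itemize}
\end{lemma}
\begin{proof}
Encode $w$ by the pair
\[
M=\begin{pmatrix}w_{abc}&\sqrt t\,w_{ac}\\ \sqrt t\,w_{bc}&w_{ab}-sw_\emptyset\end{pmatrix},\qquad m=w_{ab}-w_\emptyset.
\]
Concatenation sends $(M,m)$ and $(M',m')$ to $(MM',mm')$. To see this for an integer number of colors, fix the color of $c$ and view $w$ as a matrix indexed by the colors of $a$ and $b$. This matrix acts as $M$ on the span of the normalized indicators of the color of $c$ and of its complement. It acts as the scalar $m$ on the orthogonal complement of that span. The resulting identities are polynomial in the number of colors, so they hold at $q_0$.

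Expanding the Hilbert--Schmidt norm gives
\begin{equation}\label{eq:HS}
tQ(w)=s|m|^2-\|M\|^2.
\end{equation}
In particular $m\neq0$ on $\overline\B$.

(a) The operations $E_{ac}$ and $E_a$ fix $m$ and multiply $M$ on the left by $1+(\xi-1)uu^{T}$. Here $u$ is the unit vector $u_1=(1,0)^T$ or $u_2=(1,\sqrt t)^T/\sqrt{q_0}$, respectively. This strictly decreases $\|M\|$ unless $u^TM=0$, in which case $M$ is unchanged. If $u_1^TM=u_2^TM=0$, then $M=0$. Both claims now follow from \eqref{eq:HS}.

(b) A triangle has vector $(1,\xi_1,\xi_2,\xi_3,\xi_1\xi_2\xi_3)$, so the claim is clear in this case. Consider a star whose edges at $a,b,c$ have parameters $x_1,x_2,x_3$. Up to a nonzero scalar, its pair arises from $(\operatorname{diag}(y_3,1),1)$ by applying $E_a$ and $E_b$. In the orthonormal basis $u_2,\ (\sqrt t,-1)^T/\sqrt{q_0}$, the result is $(y_3-1)/q_0$ times
\[
\left(\begin{pmatrix}x_1x_2x_3&\sqrt t\,x_1\\ \sqrt t\,x_2&x_3-s\end{pmatrix},\ x_3-1\right).
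\]
This is the pair of a triangle with weights $x_1,x_2,x_3$, so \eqref{eq:HS} gives the claim.

(c) For concatenation, $\|MM'\|^2\leq s^2|mm'|^2<s|mm'|^2$. The product multiplies vectors coordinatewise. If $w_\emptyset=w'_\emptyset=1$, the other coordinates of $w'$ have squared modulus at most $s$, so the product has $Q\geq s-s^2>0$.

For the triple gluing, call the terminals $1,2,3$ and let $\{i,j,k\}=\{1,2,3\}$. Let $A^i$ be the vector with terminals $v,j,k$, normalized by $A^i_\emptyset=1$. Put
\[
z_i=A^j_{vi}A^k_{vi},\qquad p_i=A^j_{vk}A^k_{vj},\qquad h_i=|A^i_{jk}|^2+|A^i_{vjk}|^2/t,
\]
and let $h=h_1+h_2+h_3$ and $d_i=|z_i|-\Re z_i\geq0$. Summing over the color of $v$ gives
\begin{gather*}
w_\emptyset=z_1+z_2+z_3-1-s,\qquad w_{jk}=(z_i-s)A^i_{jk}+p_iA^i_{vjk},\\
w_{123}=t\prod_iA^i_{jk}+\prod_iA^i_{vjk}.
\end{gather*}
The hypothesis is $h_i+|A^i_{vj}|^2+|A^i_{vk}|^2\leq s$. By the Cauchy--Schwarz and AM--GM inequalities,
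\begin{equation}\label{eq:CS}
|z_i|+|p_i|+\sqrt{h_jh_k}\leq s,\qquad 2\sum_i|z_i|\leq3s-h.
\end{equation}
The first of these gives
\[
|p_i|^2+h_jh_k\leq|s-z_i|^2=(s-|z_i|)^2+2sd_i\leq s^2+2sd_i.
\]
Cauchy--Schwarz also gives $|w_{jk}|^2\leq h_i(|s-z_i|^2+t|p_i|^2)$ and, since $t<1$, $|w_{123}|^2\leq t^2h_1h_2h_3$. Therefore
\begin{equation}\label{eq:upper}
\sum_{j<k}|w_{jk}|^2+\frac{|w_{123}|^2}t\leq q_0\sum_ih_i|s-z_i|^2\leq s\Big(q_0sh+2q_0\sum_ih_id_i\Big).
\end{equation}
The second inequality in \eqref{eq:CS} gives $-\Re w_\emptyset\geq(q_0+h)/2+\sum_id_i$, and hence
\begin{equation}\label{eq:lower}
|w_\emptyset|^2\geq\frac{(q_0+h)^2}4+(q_0+h)\sum_id_i.
\end{equation}
We have $(q_0+h)^2/4>q_0sh$ because $s<1$. We also have $q_0+h\geq2q_0h_i$, because $(2q_0-1)h_i\leq(2q_0-1)s=q_0-2t^2$. Comparing \eqref{eq:upper} and \eqref{eq:lower} shows that $Q(w)>0$.
\end{proof}

We will use that \eqref{eq:triple} holds in the following two cases:
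\begin{equation}\label{eq:radii}
|\xi_1|,|\xi_2|,|\xi_3|\leq\tfrac{13}5t;\qquad\qquad |\xi_1|\leq\tfrac58\ \text{ and }\ |\xi_2|,|\xi_3|\leq\tfrac94t.
\end{equation}
Indeed, the resulting bounds on the left side of \eqref{eq:triple} increase with $t$. At $t=5/27$ they are less than $0.77$ and $0.81$ respectively, whereas $s>22/27>0.81$. Note also that $13t/5<1/2$.

\subsection{Absence of zeros for $3$-connected graphs}
\begin{lemma}\label{lem:structure}
Let $H$ be a $3$-connected graph of treewidth at most $3$ and let $e\in E(H)$. Then $H$ is the product of two constructible graphs, with constructions in which $e$ is not an edge of an initial triangle.
\end{lemma}
\begin{proof}
The graph $K_4$ is the product of a star containing $e$ and a triangle. Otherwise $H$ is a spanning subgraph of a $3$-tree $T$ with at least five vertices. For a triangle $S$ of $T$, call the components of $T-S$ the \emph{branches at $S$}. We use the following standard property, which holds because a $3$-tree can be built starting from any of its triangles. Every branch $C$ at $S$ contains a vertex $v$ adjacent in $T$ to all of $S$, and each component of $C-v$ is a branch at one of the three triangles in $S\cup\{v\}$ that contain $v$.

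Let $H_C$ consist of the edges of $H$ with an end in $C$, with terminal set $S$. By $3$-connectivity, every vertex of $S$ has a neighbor in $C$ in the graph $H$. We show by induction that $H_C$ is constructible without initial triangles.

If $C=\{v\}$, then $H_C$ is a star. Otherwise, for each of the three triangles that carries components $C'$ of $C-v$, take the product of the corresponding graphs $H_{C'}$. If two or three triangles occur, add each edge between $v$ and $S$ to one of these products, and then apply a concatenation or a triple gluing. If only the triangle $\{v,b,c\}$ occurs, where $S=\{a,b,c\}$, then $va\in E(H)$. In this case add $vb$ and $vc$ when they are present, and attach $va$ as a pendant edge.

Finally, choose $S$ with at least two branches. One branch gives the first factor. The remaining branches and the edges inside $S$ give the second.
\end{proof}

\begin{proposition}\label{prop:multi}
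Let $H$ be the product of two constructible graphs.
\begin{itemize}
\item[(i)] If all $|\xi_f|<1$ and every initial star and triangle satisfies \eqref{eq:triple}, then $Z(H;q_0,y)\neq0$.
\item[(ii)] There is $\epsilon_0>0$, depending only on $q_0$, such that $Z(H;q,y)\neq0$ whenever $|q-q_0|\leq\epsilon_0$ and all $|\xi_f|\leq13t/5$.
\end{itemize}
\end{proposition}
\begin{proof}
If the factors have vectors $w,w'$, then
\begin{equation}\label{eq:pairing}
\frac{Z(H;q,y)}{q(q-1)}=(q-2)w_\emptyset w'_\emptyset+w_{ab}w'_{ab}+w_{ac}w'_{ac}+w_{bc}w'_{bc}+\frac{w_{abc}w'_{abc}}{q-1}.
\end{equation}
For $q=q_0$ and $w,w'\in\B$ this is nonzero by Cauchy--Schwarz. So (i) follows from Lemma~\ref{lem:ball}.

For (ii), let all parameters range over $B_{13t/5}$. Call the following operations \emph{strict}: creating a star or triangle, the three gluing operations, and any sequence of at most four edge operations whose last two are incident. There are finitely many types of strict operations. At $q_0$ they send inputs in $\overline\B$ into $\B$. By compactness and continuity, there is a compact set $\mathcal K\subset\B$ such that, for all $q$ close to $q_0$, they send inputs in $\overline\B$ into $\mathcal K$. In the same way there is a compact set $\mathcal K'$ with $\mathcal K\subseteq\mathcal K'\subset\B$ such that, for $q$ close to $q_0$, every sequence of at most three edge operations maps $\mathcal K$ into $\mathcal K'$.

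Now take any sequence of edge operations. Cut it into segments, ending a segment as soon as it contains two incident operations. In a completed segment, all operations before the last one commute. They merge into at most three operations, which we may order so that the segment becomes a strict operation. The unfinished final segment merges into at most three operations. Thus the whole sequence maps $\mathcal K$ into $\mathcal K'$.

By induction, every constructible graph has its vector in $\mathcal K'$. The right side of \eqref{eq:pairing} is nonzero on $\mathcal K'\times\mathcal K'$ at $q_0$, and therefore for all $q$ close to $q_0$.
\end{proof}

\section{Absence of zeros near $(1,32/27)$}\label{sec:absence}
Let $\mathcal N$ be the set of unweighted networks $G$ for which $G+ab$ has treewidth at most $3$. We show that $x_G(q)$ stays close to $x_G(q_0)$, uniformly over $\mathcal N$.

\subsection{The interactions at $q_0$}
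Put $r=9t/5<1/3$. Since $f_{q_0}(-r)=\frac{4t/5}{1+r}$, we have
\[
r^2<\tfrac35t<f_{q_0}(-r)<\tfrac45t.
\]
Following~\cite{BHR}, let $D$ be the open disk with diameter $(-r,f_{q_0}(-r))$. The real M\"obius map $f_{q_0}$ exchanges the ends of this diameter and has its pole outside $\overline D$, so $f_{q_0}(D)=D$. Also $B_{r^2}\subset D\subset\D_r$. The set
\[
I=[-t,0]\cup[-r^2,r^2]\cup f_{q_0}([-r^2,r^2])
\]
is a compact, $f_{q_0}$-invariant subset of $D$.

\begin{lemma}\label{lem:real}
Every unweighted network $G$ has $w_G^{\dif}(q_0)\neq0$ and $x_G(q_0)\in I$. If its frame is $H-e$ with $H$ $3$-connected, then $x_G(q_0),y_G(q_0)\in[-t,0]$.
\end{lemma}
\begin{proof}
Jackson's theorem~\cite{Jackson} (see also~\cite[Theorem 1.1]{JS}) states that $(-1)^nZ(G';q_0)>0$ for every connected loopless graph $G'$ on $n\geq2$ vertices without a cut vertex. Applied to $G+ab$, it gives $w_G^{\dif}\neq0$.

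If the frame is $H-e$, then $G$ and the graph $G/ab$ obtained by identifying the terminals are also $2$-connected and loopless. The chromatic polynomials of $G+ab$, $G/ab$ and $G$ at $q_0$ equal $q_0w_G^{\dif}$ times $t$, $y_G$ and $y_G+t$ respectively. Comparing signs gives $-t<y_G<0$, and so $-t<x_G<0$.

A single edge has $x_G=-t$. The remaining cases follow by induction from \eqref{eq:SP}.
\end{proof}

\subsection{A uniform contraction}
For an open disk $A$ with center $c$ and radius $R$, let $\lambda_A(z)=R/(R^2-|z-c|^2)$ be its hyperbolic density. It decreases when $A$ grows. By the Schwarz--Pick lemma, a holomorphic map $\Phi:A_1\times\dots\times A_n\to A$ satisfies
\begin{equation}\label{eq:pick}
\sum_i\frac{|\partial_i\Phi(z)|}{\lambda_{A_i}(z_i)}\leq\frac1{\lambda_A(\Phi(z))}.
\end{equation}
In particular, the left side is at most $\sup|\Phi|$.

Suppose that $A$ has diameter $(\alpha,\beta)$ with $-R<\alpha<\beta<R$. Moving $A$ to a concentric disk by an automorphism of $\D_R$ shows that
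\begin{equation}\label{eq:nested}
\lambda_{\D_R}\leq\kappa\lambda_A\text{ on }A,\qquad\text{where }\kappa\in(0,1),\quad\Big(\frac{1+\kappa}{1-\kappa}\Big)^2=\frac{(R-\alpha)(R+\beta)}{(R+\alpha)(R-\beta)}.
\end{equation}
For $(\alpha,\beta,R)=(-\frac95t,\frac45t,\frac{13}5t)$ the last fraction is $187/18<(23/7)^2$. Hence
\begin{equation}\label{eq:815}
\lambda_{\D_{13t/5}}\leq\tfrac8{15}\lambda_D\quad\text{on }D.
\end{equation}
We measure perturbations at $x\in I$ with the positive continuous weight
\[
\varphi(x)=\max\Big\{\tfrac8{15}\lambda_D(x),\ \lambda_{\D_{9t/4}}(x)\Big\}.
\]

For a frame $J$, let $\Phi_J(q,x)$ denote $x_J$ as a function of $q$ and $x=(x_f)_{f\in E(J)}$.

\begin{lemma}\label{lem:contract}
There are $\theta<1$ and $\epsilon,L>0$, depending only on $q_0$, with the following properties. Let $G\in\mathcal N$ have frame $J$, and put $x^0_f=x_{G_f}(q_0)$.
\begin{itemize}
\item[(a)] On the polydisk of radius $\epsilon$ around $(q_0,x^0)$ we have $w_J^{\dif}\neq0$, and $\Phi_J$ is holomorphic with $|\Phi_J|\leq L$.
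\item[(b)] At $(q_0,x^0)$ we have
\[
\varphi(\Phi_J)\sum_f\frac{|\partial\Phi_J/\partial x_f|}{\varphi(x_f^0)}\leq\theta.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Choose $\epsilon\leq\epsilon_0$ so small that $|q-q_0|<\epsilon$ and $\operatorname{dist}(x,I)<\epsilon$ imply $x,f_q(x)\in B_{13t/5}$. For frames with two edges the claim follows from \eqref{eq:SP}. Let $J=H-e$. By Lemma~\ref{lem:structure} and Proposition~\ref{prop:multi}(ii), $Z(H;q,y)\neq0$ on the polydisk, provided that $\operatorname{dist}(x_e,I)<\epsilon$. Taking $x_e=1-q$, that is $y_e=0$, gives $w_J^{\dif}\neq0$. Letting $x_e$ range over $\D_\epsilon$, Lemma~\ref{lem:omit} shows that $\Phi_J$ is holomorphic and bounded by $|q-1|/\epsilon$.

(b) Fix $q=q_0$, and denote the sum in (b) by $\Sigma$.

First let $J$ have two edges. Then $\Phi_J$ maps $D\times D$ into $A=\D_{r^2}$ or $A=f_{q_0}(\D_{r^2})$. By \eqref{eq:pick}, $\lambda_A(\Phi_J)\Sigma\leq15/8$. Both disks have their closure in $D$, so $\lambda_D\leq\kappa_0\lambda_A$ on $A$ for some $\kappa_0<1$. Moreover $\lambda_{\D_{9t/4}}\leq\frac12\lambda_A$ on $A$. For the first disk this holds because $r^2<3t/5$. The second disk lies in the disk with diameter $(-9t/5,0)$, for which \eqref{eq:nested} gives $\kappa=1/2$. Hence
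\[
\varphi(\Phi_J)\Sigma\leq\max\{\kappa_0,15/16\}.
\]

Now let $J=H-e$, and construct $H$ as in Lemma~\ref{lem:structure}. For $f\neq e$, put $A_f=\D_{9t/4}$ if $f$ and $e$ lie in the same initial star, and $A_f=\D_{13t/5}$ otherwise. At $x^0$ we have
\begin{equation}\label{eq:input}
\lambda_{A_f}(\xi_f)\,|d\xi_f/dx_f|\leq\varphi(x_f).
\end{equation}
In the first case this holds because $\xi_f=x_f$. In the second case it follows from \eqref{eq:815}, since $f_{q_0}$ is a hyperbolic isometry of $D$.

By Proposition~\ref{prop:multi}(i) and \eqref{eq:radii}, $Z(H;q_0,y)\neq0$ whenever $\xi_f\in A_f$ for $f\neq e$ and $|\xi_e|<\eta$. Here $\eta=5/8$ if $e$ belongs to an initial star, and $\eta=1$ otherwise. We apply Lemma~\ref{lem:omit}, followed by \eqref{eq:pick} and \eqref{eq:input}.
\begin{itemize}
\item If $\xi_e=x_e$, then $|x_J|\leq8t/5$ on $\prod_fA_f$, so $\Sigma\leq8t/5$.
\item If $\xi_e=y_e$, then $\eta=1$ and $|y_J|\leq t$ on $\prod_fA_f$. At $x^0$ we have $y_J\in[-t,0]$ by Lemma~\ref{lem:real}, so $|f_{q_0}'(y_J)|\leq q_0$. Hence $\Sigma\leq q_0t\leq8t/5$.
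\end{itemize}

It remains to bound $\varphi$ at the point $\Phi_J\in[-t,0]$. The disk $D$ contains the disk with diameter $(-9t/5,3t/5)$, so $\lambda_D\leq10/(9t)$ on $[-t,0]$. On the same interval $\lambda_{\D_{9t/4}}\leq36/(65t)$. Thus $\varphi(\Phi_J)\leq16/(27t)$, and
\[
\varphi(\Phi_J)\Sigma\leq\frac{16}{27}\cdot\frac85=\frac{128}{135}<1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tw3}}
\begin{proof}[Proof of Theorem~\ref{thm:tw3}]
Let $\delta>0$ be small in terms of $q_0$, and let $|q-q_0|\leq\delta^2$. We prove by induction on the number of edges that every $G\in\mathcal N$ satisfies
\begin{equation}\label{eq:induction}
w_G^{\dif}(q)\neq0\qquad\text{and}\qquad\varphi(x_G(q_0))\,|x_G(q)-x_G(q_0)|\leq\delta.
\end{equation}
This holds for a single edge, for which $x_G=1-q$.

Let $G$ have frame $J$. The networks $G_f$ belong to $\mathcal N$ by Lemma~\ref{lem:decomposition}. By induction, the point $(q,(x_{G_f}(q))_f)$ is at distance $O(\delta)$ from $(q_0,x^0)$ in the maximum norm. Lemma~\ref{lem:contract}(a) and \eqref{eq:subst} give $w_G^{\dif}(q)\neq0$.

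Restrict $\Phi_J$ to the complex line through these two points. By Cauchy's estimates, $x_G(q)-x_G(q_0)$ differs from its linear approximation by $O(\delta^2)$. The linear term in $q-q_0$ is at most $L\delta^2/\epsilon$. All constants depend only on $L$, $\epsilon$ and the extrema of $\varphi$ on $I$, and not on the size of $J$. By Lemma~\ref{lem:contract}(b),
\[
\varphi(x_G(q_0))\,|x_G(q)-x_G(q_0)|\leq\theta\delta+O(\delta^2)\leq\delta.
\]
This proves \eqref{eq:induction}. By Lemma~\ref{lem:reduce}, the disk $|q-q_0|<\delta^2$ contains no chromatic zero of a graph of treewidth at most $3$. Let $U$ be the union of these disks over all $q_0\in(1,32/27)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
We use the construction of Sokal~\cite{Sokal}. Generalized theta graphs have treewidth at most $2$, so $\mathcal Z_2$ contains the region $|q-1|\geq1$. Adding a vertex adjacent to all others turns $Z(G;q)$ into $qZ(G;q-1)$ and raises the treewidth by at most one. Hence $\mathcal Z_3$ contains the region $|q-2|\geq1$, and $\mathcal Z_4$ contains
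\[
\{q:|q-1|\geq1\}\cup\{q:|q-3|\geq1\}=\C.
\]
In particular $(-\infty,1]\subseteq\mathcal Z_3$. By~\cite[Theorem 2]{BHR} we also have $[32/27,\infty)\subseteq\mathcal Z_2$. Theorem~\ref{thm:tw3} gives the rest.
\end{proof}

\section{Zeros near $1$ and wheel minors}\label{sec:wheel}
In this section we prove the implication (ii)$\Rightarrow$(i) of Theorem~\ref{thm:wheel}.

\subsection{Long paths}
The next lemma is not new; we believe that it goes back to~\cite{DOO}. For completeness we derive it from a theorem of Oporowski, Oxley and Thomas~\cite{OOT}: for every $m\geq3$, every sufficiently large $3$-connected graph contains a $W_m$ minor or a subdivision of $K_{3,m}$.

\begin{lemma}\label{lem:path}
For every $k\geq3$ there is $\ell$ such that every $3$-connected graph containing a path on $\ell$ vertices has a $W_k$ minor.
\end{lemma}
\begin{proof}
Let $\ell\geq4$. Let $H$ be a $3$-connected graph with no $W_k$ minor and with a path $P$ on $\ell$ vertices, chosen with as few vertices as possible. It suffices to bound $|V(H)|$ in terms of $k$ alone.

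If $|X|=j\geq 3$, then $H-X$ has at most $j+1+3\binom j2$ components. Indeed, select the components that meet $P$. For each pair in $X$, also select three components adjacent to both of its vertices, or all such components if there are fewer. Deleting an unselected component would preserve $P$. It would also preserve $3$-connectivity, since a path through that component can be rerouted so as to avoid any two given vertices outside the path. This contradicts minimality.

A \emph{$(j,m)$-system} is a set $X$ of $j$ vertices together with $m$ disjoint connected subgraphs of $H-X$, each adjacent to every vertex of $X$. We claim that, for $j\geq3$, a $(j,m)$-system yields a $(j+1,m')$-system, where $m'\to\infty$ as $m\to\infty$ with $j,k$ fixed.

By the previous paragraph, many of the $m$ subgraphs lie in one component of $H-X$. Contract them to \emph{marked} vertices, and take a minimal tree in this component containing all of them. Fix distinct $u_1,u_2\in X$. No path of the tree contains $k$ marked vertices, since we could close it through $u_2$ and use $u_1$ as the hub of a wheel. So the tree has many leaves, and they are all marked.

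Undoing the other contractions, we find a tree $T$ with the same leaves whose inner vertices are vertices of $H-X$. No path between two leaves of $T$ contains $k$ vertices of degree at least $3$. Otherwise we could close it through $u_2$ and contract the side branches into $u_1$. Hence $T$ has a vertex $u$ of large degree. The set $X\cup\{u\}$ and the components of $T-u$ give the required system.

A $(k,k)$-system gives a $K_{k,k}$ minor and hence a $W_k$ minor. By the claim, there is $m\geq k$, depending only on $k$, such that $H$ has no $(3,m)$-system. So $H$ contains no subdivision of $K_{3,m}$, and the theorem of~\cite{OOT} bounds $|V(H)|$.
\end{proof}

\subsection{Graphs without long paths}
\begin{lemma}\label{lem:positive}
Let $G$ be an unweighted graph with a set $S$ of $n$ terminals that meets every component. At $q=1$, put $N(\pi)=(-1)^{|V\setminus S|}w_G(\pi)$. Suppose that two terminals $a,b$ are joined by a path with $j$ inner vertices, none of them a terminal. If $a$ and $b$ lie in the same block of $\pi$, then
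\[
0\leq N(\pi)\leq\big(1-(n+j)^{-j}\big)N(\emptyset).
\]
\end{lemma}
\begin{proof}
For a simple graph $F$ on $S$, let $\mathbf 1_F(\pi)$ be $1$ if no edge of $F$ lies inside a block of $\pi$, and $0$ otherwise. We first show, without using the path, that
\begin{equation}\label{eq:mixture}
N=\sum_Fc_F\mathbf 1_F\qquad\text{with all }c_F\geq0.
\end{equation}
We use induction on the number of edges, temporarily allowing loops. A loop gives $N=0$, and the case $V=S$ is clear. Otherwise take an edge $e$ with an end outside $S$, so that $w_G=w_{G-e}-w_{G/e}$. If $G-e$ has a component without terminals, then $w_G=(q-1)w_{G/e}=0$. If not, then induction applies to both terms of $N_G=N_{G-e}+N_{G/e}$.

By \eqref{eq:mixture}, $0\leq N(\pi)\leq N(ab)$. It remains to prove $N(\emptyset)-N(ab)\geq(n+j)^{-j}N(\emptyset)$, which we do by induction on $j$. If $j=0$, then $N(ab)=0$.

Otherwise let $v$ follow $a$ on the path. Let $N'=\sum_Fc_F\mathbf 1_F$ be the function obtained when $v$ is made a terminal. Since $N'(av)=0$, every $F$ with $c_F>0$ contains $av$. Summing over the color of $v$ gives
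\[
N(\pi)=\sum_Fc_F\,(d_F(\pi)-1)\,\mathbf 1_{F-v}(\pi)
\]
for every $\pi$, where $d_F(\pi)\in[1,n]$ counts the blocks containing a neighbor of $v$ in $F$. Hence $N(\emptyset)\leq nN'(\emptyset)$. Each $F$ contributes a nonnegative amount to $N(\emptyset)-N(ab)$, and it contributes at least $c_F$ if $vb\in F$. Therefore
\[
N(\emptyset)-N(ab)\geq N'(\emptyset)-N'(vb)\geq(n+j)^{1-j}N'(\emptyset)\geq(n+j)^{-j}N(\emptyset).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:short}
For every $\ell$ there is $\epsilon>0$ with the following property. Let $H$ be $3$-connected with no path on $\ell$ vertices, and let $J=H-e$. If $|q-1|\leq\epsilon$ and all $|y_f|\leq\epsilon$, then $w_J^{\dif}\neq0$ and $|y_J|\leq1$.
\end{proposition}
\begin{proof}
Let $e=ab$. Take a depth-first search tree of $H$ that starts at $a$ and first visits $b$. It has height less than $\ell$, and every edge of $H$ joins a vertex to one of its ancestors. By $3$-connectivity, $a$ and $b$ each have exactly one child.

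For $v\neq a,b$, let $C_v$ consist of $v$ and its descendants, and let $S_v$ be the set of its proper ancestors. Let $H_v$ be the graph on $C_v\cup S_v$ formed by the edges with an end in $C_v$, with terminal set $S_v$. For the child $v$ of $b$ we have $H_v=J$. Write $w_v=w_{H_v}$ and $\rho_v(\pi)=w_v(\pi)/w_v(\emptyset)$. A superscript $0$ denotes the value at $q=1$, $y=0$.

Put $\gamma=(2\ell)^{-\ell}$ and suppose that $w_v^0(\emptyset)\neq0$. If no block of $\pi$ contains two neighbors of $C_v$, then $\rho_v(\pi)$ is identically $1$. Otherwise, as $C_v$ is connected, Lemma~\ref{lem:positive} gives
\begin{equation}\label{eq:gap}
0\leq\rho_v^0(\pi)\leq1-\gamma.
\end{equation}

Let $\eta=\max\{|q-1|,\max_f|y_f|\}$. We show by induction on the height $h$ of the subtree at $v$ that there are $\epsilon_h,L_h>0$, depending only on $h$ and $\ell$, such that $\eta\leq\epsilon_h$ implies
\begin{equation}\label{eq:height}
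w_v(\emptyset)\neq0,\qquad|\rho_v(\pi)-\rho_v^0(\pi)|\leq L_h\eta\leq\gamma/2\quad\text{for all }\pi.
\end{equation}
Together with \eqref{eq:gap}, this proves the proposition.

Let $\pi_*$ arise from $\pi$ by adding $v$ as a singleton, and let $\pi_B$ arise by adding $v$ to the block $B$. With $u$ ranging over the children of $v$, we have $w_v(\pi)=g(\pi)\prod_uw_u(\emptyset)$, where
\[
g(\pi)=(q-|\pi|)\prod_u\rho_u(\pi_*)+\sum_{B\in\pi}\ \prod_{p\in B,\ pv\in E}y_{pv}\ \prod_u\rho_u(\pi_B).
\]
For a leaf the products over $u$ are empty. Otherwise consider one of these products, and suppose that $n$ of its factors are not identically $1$. By \eqref{eq:gap} and \eqref{eq:height}, these factors have modulus at most $1-\gamma/2$. Taking the $L_h$ increasing and the $\epsilon_h$ decreasing, the product differs from its value at $q=1$, $y=0$ by at most
\[
n(1-\gamma/2)^{n-1}L_{h-1}\eta\leq2L_{h-1}\eta/\gamma.
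\]
Hence $|g^0(\pi)|\leq2\ell$ and $g(\pi)-g^0(\pi)=O(\eta)$, with a constant depending only on $h$ and $\ell$.

Since $\rho_v(\pi)=g(\pi)/g(\emptyset)$, it remains to bound $g^0(\emptyset)$ away from zero. We have
\[
g^0(\emptyset)=1-\sum_{p\in S_v}(1-z_p),
\]
where $z_p=0$ if $pv\in E$, and $z_p=\prod_u\rho_u^0(pv)\in[0,1]$ otherwise. The parent of $v$ has $z_p=0$. As the parent is not a cut vertex, $C_v$ has another neighbor $p\in S_v$. Either $pv\in E$, or $p$ and $v$ are both neighbors of some $C_u$. In both cases $z_p\leq1-\gamma$. Thus $g^0(\emptyset)\leq-\gamma$, and \eqref{eq:height} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wheel}}
\begin{proof}[Proof of Theorem~\ref{thm:wheel}]
We may assume that $\mathcal G$ is the class of graphs with no $W_k$ minor. Take $\ell$ from Lemma~\ref{lem:path} and $\epsilon$ from Proposition~\ref{prop:short}.

Consider a frame $J=H-e$ with $H\in\mathcal G$ $3$-connected. At $q=1$ we have $w_J^{\same}=\prod_fy_f$, so $y_J$ vanishes to order at least two at $y=0$. Let $r\leq\min\{\epsilon,1/4\}$, and suppose that $|q-1|\leq r^2$ and all $|y_f|\leq r$. Applying the Schwarz lemma in $y$ and then in $q$ gives
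\[
|y_J|\leq(r/\epsilon)^2+2r^2/\epsilon.
\]
Fix $r$ so small that the right side is at most $r/4$.

Let $0<|q-1|\leq r^2$. Then $f_q(B_{r/4})\subseteq B_r$, because $(r/4+r^2)/(1-r/4)<r$. Suppose that all edges of a frame $J$ with $J+ab\in\mathcal G$ satisfy $x_f,y_f\in B_r$. By the preceding paragraph and \eqref{eq:SP}, we have $w_J^{\dif}\neq0$, and one of $x_J,y_J$ lies in $B_{r/4}$. So both lie in $B_r$.

By induction, using Lemma~\ref{lem:decomposition} and \eqref{eq:subst}, every network $G$ with $G+ab\in\mathcal G$ has $w_G^{\dif}\neq0$ and $x_G,y_G\in B_r$. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{Concluding remarks and questions}\label{sec:questions}
Corollary~\ref{cor:sharp} settles the density of chromatic zeros for each bound on the treewidth. We have not settled Sokal's problem~\cite{Sokal} of whether the chromatic zeros of planar graphs are dense in $\C$. Wheels rule out a zero-free punctured disk around $1$, but they leave the following version of~\cite[Question 1]{BHR} open.

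\begin{question}
Is there an open set containing $(0,1)\cup(1,32/27)$ that is free of chromatic zeros of planar graphs?
\end{question}

The argument of Section~\ref{sec:ball} does not extend directly. For four terminals and $1<q<2$, the corresponding Hermitian form has more than one positive and more than one negative direction, so it no longer defines a ball.

Let $r_k$ be the largest radius of an open punctured disk around $1$ without chromatic zeros of graphs with no $W_k$ minor. We have shown that $r_3=5/27$ and that $r_k>0$ for every $k$. The wheel $W_{k-1}$ gives $r_k=O(1/k)$.

\begin{question}
How fast does $r_k$ tend to zero?
\end{question}

\end{document}
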